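\documentclass[a4paper]{amsart}
\title[A short proof of the duality]{%
  A short proof of the duality between\\
  inflection points and singular points of wave fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{introtheorem}{Theorem}
 \renewcommand{\theintrotheorem}{\Alph{introtheorem}}
 \newtheorem*{propAprime}{Proposition A$'$}
 \newtheorem{lemma}{Lemma}[section]
 \newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
 \newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\K}{\boldsymbol{K}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{abstract}
 Saji, Umehara and Yamada showed that the $A_{k+1}$-inflection points
 of a real or complex projective hypersurface are exactly the
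 $A_{k+1}$-singular points of its dual front. Their proof rests on a
 recognition criterion for singularities of fronts. We give a direct
 proof, in which one application of the preparation theorem produces
 the coordinate changes in both the source and the target. The same
 argument treats the affine Gauss map. We also obtain their formula for
 the algebraic number of godrons on a closed surface by following a
 principal direction along the parabolic curve.
\end{abstract}
\maketitle

\section{Introduction}
Let $\K$ be $\R$ or $\C$. All manifolds, maps and vector fields are of
class $C^\infty$ if $\K=\R$, and holomorphic if $\K=\C$. We write $P(V)$
for the projective space of a vector space $V$, and a dot for the
pairing of $V^*$ with $V$. A \emph{unit} is a function germ which does
not vanish at the base point.

Let $f:M^n\to P(\K^{n+2})$ be an immersion. Locally $f=[F]$, and there is
a nowhere vanishing map $G$ into $(\K^{n+2})^*$ with
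$G\cdot F=G\cdot dF=0$. The map $g:=[G]$ is the \emph{dual front} of $f$.
The \emph{Hessian form} $H=(h_{ij})$ and the \emph{Hessian} $h$ are
given in local coordinates by
\[
   h_{ij}:=G\cdot F_{x_ix_j}=-G_{x_i}\cdot F_{x_j},
   \qquad h:=\det(h_{ij}).
\]
Other choices of $F$ and $G$ multiply $H$ by a unit. If $f$ takes values
in the affine chart $\K^{n+1}$, the direction of its tangent hyperplane
defines the \emph{affine Gauss map}
$\G:M^n\to P\bigl((\K^{n+1})^*\bigr)$.

Suppose that $h(p)=0$ and $dh(p)\ne0$. Then $S_1:=\{h=0\}$ is a
hypersurface near $p$. Along it $H$ has rank $n-1$, since otherwise all
cofactors of $H$, and hence $dh$, would vanish. An \emph{asymptotic
vector field} is a vector field $\xi$ near $p$ which spans $\ker H$ along
$S_1$. Put $h^{(j)}:=\xi^jh$ and
$S_{j+1}:=\{q\in S_j\,;\,h^{(j)}(q)=0\}$. Following \cite{SUY}, we call
$p$ an \emph{$A_{k+1}$-inflection point} if $p\in S_k\setminus S_{k+1}$
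and $dh^{(j)}$ is non-zero on $T_pS_j$ for $1\le j<k$. Inductively,
$T_pS_j$ is the common kernel of $dh,\dots,dh^{(j-1)}$, so the
definition says that
\begin{equation}\label{eq:type}
  h=h'=\dots=h^{(k-1)}=0,\qquad h^{(k)}\ne0,\qquad
  dh\wedge dh'\wedge\dots\wedge dh^{(k-1)}\ne0
\end{equation}
at $p$. By Lemma~\ref{lem:inv} below, this does not depend on the
choices made.

Let $1\le k\le n$. A map germ has an \emph{$A_k$-Morin singularity} if
suitable coordinates in the source and the target bring it to the form
\begin{equation}\label{eq:morin}
  (s,b_1,\dots,b_{n-1})\longmapsto
  \Bigl(-s^{k+1}-\sum_{j=1}^{k-1}b_js^j,\ b_1,\dots,b_{n-1}\Bigr)
\end{equation}
at the origin. It has an \emph{$A_{k+1}$-singularity} if they bring it to
the map sending $(s,b_2,\dots,b_n)$ to
\begin{equation}\label{eq:front}
  \Bigl((k+1)s^{k+2}+\sum_{j=2}^k(j-1)b_js^j,\
        -(k+2)s^{k+1}-\sum_{j=2}^k jb_js^{j-1},\ b_2,\dots,b_n\Bigr).
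\end{equation}
These are the conventions of \cite{SUY3}. The statements below are due
to Saji, Umehara and Yamada \cite{SUY}, whose lettering we keep. The
main one is Theorem~\ref{thm:B}.

\begin{introtheorem}\label{thm:A}
 Let $1\le k\le n$. The $A_{k+1}$-inflection points of an immersion
 $M^n\to\K^{n+1}$ are exactly the $A_k$-Morin singular points of its
 affine Gauss map.
\end{introtheorem}

\begin{introtheorem}\label{thm:B}
 Let $1\le k\le n$. The $A_{k+1}$-inflection points of an immersion
 $f:M^n\to P(\K^{n+2})$ are exactly the $A_{k+1}$-singular points of its
 dual front $g$.
\end{introtheorem}

The arXiv version of \cite{SUY} prints ``$A_k$-singularity'' in
Theorem~\ref{thm:B}. With the convention \eqref{eq:front} the index must
be $k+1$: the curve $(t,t^3)$ has an $A_2$-inflection point, and its dual
has a cusp, which is an $A_2$-singularity.

Theorem~\ref{thm:B} can also be read from the side of the front. A front
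$F:M^n\to\K^{n+1}$ has locally a nowhere vanishing normal map $\nu$ into
$(\K^{n+1})^*$, with $\nu\cdot dF=0$. As in the proof of
\cite[Proposition A$'$]{SUY}, inflection points of its Gauss map
$\G=[\nu]$ are defined by means of the form $H=-d\nu\cdot dF$.

\begin{propAprime}
 Let $1\le k\le n$, and let $F:M^n\to\K^{n+1}$ be a front whose Gauss map
 $\G$ is an immersion. Then the $A_{k+1}$-inflection points of $\G$ are
 exactly the $A_{k+1}$-singular points of $F$.
\end{propAprime}

Now let $\K=\R$ and $n=2$. The sign of $h$ is then well defined, and we
put $M_-:=\{h<0\}$. At an $A_3$-inflection point (a \emph{godron}), $g$
has a swallowtail. Its \emph{tail part} is the side of the singular
curve which contains no double points of the germ $g$ (cf.\
\cite{SUY1}). The godron is \emph{positive} if $h<0$ on the tail part,
and \emph{negative} otherwise. Let $i_2^+(f)$ and $i_2^-(f)$ be the
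numbers of godrons of the two kinds.

\begin{introtheorem}\label{thm:C}
 Let $f:M^2\to P(\R^4)$ be an immersion of a closed surface such that
 every zero of $h$ is an $A_2$- or $A_3$-inflection point. Then
 \[
     i_2^+(f)-i_2^-(f)=2\chi(M_-).
 \]
\end{introtheorem}

In \cite{SUY}, Theorems~\ref{thm:A} and \ref{thm:B} are reduced to the
recognition criteria of \cite{SUY3}, which extend those of \cite{KRSUY}.
The proof of the criterion for fronts has three stages. One constructs
coordinates adapted to the flag $S_1\supset S_2\supset\cdots$, identifies
the \emph{image} of the front by the theory of versal unfoldings, and
passes from the image to the \emph{map} by a lemma of Zakalyukin. For
surfaces, Ishikawa \cite{I} gives another route, through the
recognition of plane-to-plane maps and his theory of openings.

Our proof uses none of these results. We write $g$ as the projection of
a manifold $\{\Phi=\Phi_t=0\}$ along the $t$-axis, where $\Phi$ is an
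explicit function. The preparation theorem replaces $\Phi$ by a
polynomial in $t$ without changing this manifold or the projection.
Condition \eqref{eq:type} says that the coefficients of the polynomial
can serve as coordinates, and in these coordinates the projection is
\eqref{eq:front}. The only result we quote for Theorems~\ref{thm:A} and
\ref{thm:B} is the preparation theorem for a single function, which also
underlies the versality theorem.

The tools are classical. The function $\Phi$ is a generating family in
the sense of Arnold's theory of Legendre singularities \cite{AGV}, where
the link between tangency and singularities of the dual is well known;
families in one variable are also used in \cite{KRSUY,SUY3}. The use of
the preparation theorem for the normal form \eqref{eq:morin} goes back to
Morin \cite{M} (see also \cite{GG}), and Lemma~\ref{lem:poly} is a form of
the versality of the standard unfolding of $t^d$. The ideal of maximal
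minors is used as in \cite{I}. What we add is the short path through
these ideas.

Theorem~\ref{thm:C} is due to Bleecker and Wilson \cite{BW} for surfaces
in $\R^3$. In \cite{SUY} it is deduced, for orientable $M^2$, from a
Gauss--Bonnet formula for fronts \cite{SUY2}. Kazarian and Uribe-Vargas
\cite{KU} prove it by a Poincar\'e--Hopf theorem for the two-valued field
of asymptotic lines, with fractional indices at the godrons (see also
\cite{U}). Our argument is a variant of theirs. We use a principal line
field, which has no singular points on the closure of $M_-$, so that only
the classical count of tangencies with the boundary is needed.

\section{Preparation and a proof of Theorem~\ref{thm:A}}
\label{sec:prelim}

Let $\lambda$ be a function and $\eta$ a vector field near a point $p$
of a manifold, and let $k\ge1$. We say that $(\lambda,\eta)$ is of
\emph{type $k$} at $p$ if \eqref{eq:type} holds with $\eta^j\lambda$ in
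place of $h^{(j)}$.

\begin{lemma}\label{lem:inv}
 Type $k$ is preserved if $\lambda$ is replaced by another generator of
 the ideal $(\lambda)$, or $\eta$ by a vector field which has the same
 direction along $\{\lambda=0\}$.
\end{lemma}

\begin{proof}
 In the ring of germs at $p$, put $J_1:=(\lambda)$ and
 $J_{j+1}:=J_j+\eta J_j$. By the Leibniz rule,
 $J_j=(\lambda,\eta\lambda,\dots,\eta^{j-1}\lambda)$. So type $k$ means
 that the elements of $J_k$ vanish at $p$, that their differentials at
 $p$ span a space of dimension $k$, and that $J_{k+1}$ contains a unit.
 Since $d\lambda(p)\ne0$, the new vector field has the form
 $\alpha\eta+\lambda v$, where $\alpha$ is a unit and $v$ is a vector
 field. As $\lambda\in J_j$, neither replacement changes the ideals
 $J_j$.
\end{proof}

For example, let $Q(s,a)=s^d+\sum_{j=0}^{d-2}b_j(a)s^j$, where
$a\in\K^m$ and $b_j(0)=0$. At the origin, the functions $\partial_s^jQ$
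$(0\le j<d)$ vanish and $\partial_s^dQ=d!$. Their differentials there
are $j!\,db_j$ for $j\le d-2$, and $d!\,ds$ for $j=d-1$. Hence
\begin{equation}\label{eq:Q}
  (Q,\partial_s)\text{ is of type $d$ at $0$}
  \quad\Longleftrightarrow\quad
  db_0,\dots,db_{d-2}\text{ are independent at $0$}.
\end{equation}
We write
\[
   P_d(s,b):=s^d+b_{d-2}s^{d-2}+\dots+b_1s+b_0.
\]

\begin{fact}[The preparation theorem of Weierstrass and Malgrange;
 {\cite[Chapter IV]{GG}, \cite[\S7.5]{H}}]\label{fact:prep}
 Let $\Phi(t,a)$ be a $\K$-valued function germ at $0\in\K\times\K^m$
 such that $\Phi(t,0)$ has a zero of order exactly $d$ at $t=0$. Then
 \[
    \Phi=E(t,a)\bigl(t^d+c_{d-1}(a)t^{d-1}+\dots+c_0(a)\bigr)
 \]
 for a unit $E$ and $\K$-valued germs $c_j$ with $c_j(0)=0$.
\end{fact}

\begin{lemma}\label{lem:poly}
 Suppose that $(\Phi,\partial_t)$ is of type $d\ge2$ at
 $0\in\K\times\K^m$. Then there are coordinates
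 $b=(b_0(a),\dots,b_{m-1}(a))$ on $\K^m$ and $s=t+c(a)$, all vanishing at
 the origin, such that $\Phi=E\,P_d(s,b)$ for a unit $E$.
\end{lemma}

\begin{proof}
 Apply Fact~\ref{fact:prep} and put $s:=t+c_{d-1}(a)/d$. This removes the
 term of degree $d-1$, so $\Phi=EQ$ with $Q$ as above. In the coordinates
 $(s,a)$ we have $\partial_s=\partial_t$, and $(Q,\partial_s)$ is of type
 $d$ by Lemma~\ref{lem:inv}. By \eqref{eq:Q}, the coefficients
 $b_0,\dots,b_{d-2}$ extend to a coordinate system on $\K^m$.
\end{proof}

We return to the immersion $f$ and fix $p\in M^n$. Choose affine
coordinates in which $f$ is the graph of a function $\phi(x)$,
$x\in\K^n$, with $p=0$, $\phi(0)=0$ and $d\phi(0)=0$. Put
\[
   u:=(\phi_{x_1},\dots,\phi_{x_n}),\qquad w:=x\cdot u-\phi .
\]
We may take $F=(1,x,\phi)$ and $G=(w,-u,1)$. Thus, in affine charts of
the targets,
\begin{equation}\label{eq:legendre}
   \G=u,\qquad g=(u,w),\qquad dw=x\cdot du,\qquad
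   H=(\phi_{x_ix_j}).
\end{equation}
In particular, $H$ is the Jacobi matrix of $\G$.

\begin{lemma}\label{lem:coord}
 Let $p$ be an $A_{k+1}$-inflection point. After a linear change of $x$,
 there are coordinates $(t,y)\in\K\times\K^{n-1}$ centered at $p$ and a
 function $\psi(t,y)$ with $\psi(0)=\psi_t(0)=0$ such that
 \[
    \G=(\psi_t,\,y),\qquad g=(\psi_t,\,y,\,t\psi_t-\psi),
 \]
 and $(\psi_{tt},\partial_t)$ is of type $k$ at $p$.
\end{lemma}

\begin{proof}
 We may assume that $\partial_{x_1}$ spans $\ker H$ at $p$. As $H$ is
 symmetric, the matrix $(\phi_{x_ix_j})_{i,j\ge2}$ is then invertible at
 $p$. So $t:=x_1$ and $y:=(u_2,\dots,u_n)$ are coordinates. For
 $\psi:=tu_1-w$, \eqref{eq:legendre} gives
 $d\psi=u_1\,dt-\sum_{j\ge2}x_j\,du_j$. Hence $u_1=\psi_t$ and
 $w=t\psi_t-\psi$. In the new coordinates the Jacobian of $\G$ is
 $\psi_{tt}$, which is therefore a unit times $h$, and $\partial_t$ spans
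 $\ker d\G=\ker H$ where $\psi_{tt}=0$. Now use Lemma~\ref{lem:inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
 Let $p$ be an $A_{k+1}$-inflection point, and put
 \[
     \Phi(t,a):=\psi_t(t,y)-X,\qquad a=(X,y)\in\K^n.
 \]
 We have $\Phi(0)=0$ and $\Phi_X=-1$, while $\Phi_t=\psi_{tt}$ does not
 involve $X$. So $(\Phi,\partial_t)$ is of type $k+1$. The map
 $(t,y)\mapsto(t,\G(t,y))$ is a diffeomorphism onto $\{\Phi=0\}$, and it
 identifies $\G$ with the projection $(t,a)\mapsto a$ of this manifold.
 In the coordinates of Lemma~\ref{lem:poly}, this is the projection
 $(s,b)\mapsto b$ of $\{P_{k+1}=0\}$. Solving for $b_0$, we obtain
 \eqref{eq:morin}.

 Conversely, suppose that $\G$ has the form \eqref{eq:morin} in some
 coordinates. Then its Jacobian $h$ is a unit times $\partial_sP_{k+1}$,
 and $\partial_s$ spans $\ker d\G=\ker H$ where $h=0$. By \eqref{eq:Q}
 and Lemma~\ref{lem:inv}, $(h,\partial_s)$ is of type $k$. Thus $p$ is an
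 $A_{k+1}$-inflection point.
\end{proof}

\section{Dual fronts and the number of godrons}
\label{sec:dual}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
 Let $p$ be an $A_{k+1}$-inflection point. With $\psi$ as in
 Lemma~\ref{lem:coord}, put
 \[
     \Phi(t,a):=\psi(t,y)-tX+Z,\qquad a=(X,y,Z)\in\K^{n+1}.
 \]
 Both $\Phi$ and $\Phi_t=\psi_t-X$ vanish at the origin. We have
 $\Phi_Z=1$, $\Phi_{tZ}=0$ and $\Phi_{tX}=-1$, while
 $\Phi_{tt}=\psi_{tt}$ involves neither $X$ nor $Z$. So
 $(\Phi,\partial_t)$ is of type $k+2$.

 The equations $\Phi=\Phi_t=0$ say precisely that $a=g(t,y)$. Hence
 $(t,y)\mapsto(t,g(t,y))$ is a diffeomorphism onto $\{\Phi=\Phi_t=0\}$,
 and it identifies $g$ with the projection $(t,a)\mapsto a$ of this
 manifold. By Lemma~\ref{lem:poly} we have $\Phi=EP_{k+2}(s,b)$ with $E$
 a unit and $\partial_s=\partial_t$. So $g$ is the projection
 $(s,b)\mapsto b$ of
 \[
      \{P_{k+2}=\partial_sP_{k+2}=0\}.
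 \]
 Solving these two equations for $b_1$ and $b_0$, we obtain
 \eqref{eq:front}.

 Conversely, suppose that $g$ has the form \eqref{eq:front} in some
 coordinates. The ideal generated by the $n\times n$ minors of the Jacobi
 matrix of $g$ does not depend on coordinates, by the chain rule and the
 Cauchy--Binet formula. Since $dw=x\cdot du$ in \eqref{eq:legendre}, this
 ideal is $(h)$, and $\ker dg=\ker H$. On the other hand, the
 $s$-derivative of \eqref{eq:front} is
 \[
     \lambda\,(s,-1,0,\dots,0),\qquad \lambda:=\partial_s^2P_{k+2},
 \]
 and the last $n-1$ components of \eqref{eq:front} are the remaining
 coordinates. So the same ideal is $(\lambda)$, and $\partial_s$ spans
 $\ker dg$ where $\lambda=0$. By \eqref{eq:Q} and Lemma~\ref{lem:inv},
 $(h,\partial_s)$ is of type $k$. Thus $p$ is an $A_{k+1}$-inflection
 point.
\end{proof}

\begin{proof}[Proof of Proposition A$'$]
 Since $[\nu]$ is an immersion, so is $f:=[-\nu\cdot F,\ \nu]$. The lift
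 $(-\nu\cdot F,\nu)$ and its derivatives are annihilated by $(1,F)$.
 Hence the dual front of $f$ is $[1,F]$, and the Hessian form of $f$ is
 $-d\nu\cdot dF$. Apply Theorem~\ref{thm:B} to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
 We first show that \emph{the sign of a godron $p$ is the sign of
 $h''(p)$}. By Theorem~\ref{thm:B}, we may write
 $g=(3s^4+bs^2,\,-4s^3-2bs,\,b)$ near $p$. Put $\lambda:=6s^2+b$. The
 double points of $g$ are the points with $b=-2s^2\ne0$, where
 $\lambda>0$. So the tail part is $\{\lambda<0\}$. As in the proof of
 Theorem~\ref{thm:B}, $h=e\lambda$ and $\xi=\alpha\partial_s+\lambda v$
 with units $e$ and $\alpha$. Hence $h''(p)=12\alpha(p)^2e(p)$, which is
 positive exactly when $h<0$ on the tail part.

 Passing to the orientation cover doubles both sides of the formula, so
 we may assume that $M^2$ is oriented. Give $P(\R^4)$ its round metric.
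 Since $P(\R^4)$ is orientable, $f$ has a unit normal field. We may take
 the second fundamental form as $H$, and the product of the principal
 curvatures as $h$. The set $N:=\{h\le0\}$ is a compact surface with
 boundary $\{h=0\}$ and interior $M_-$, so $\chi(N)=\chi(M_-)$. The
 principal curvatures are distinct on $N$: they have opposite signs on
 $M_-$, and exactly one of them vanishes on $\partial N$. The smaller one
 therefore defines a line field $L$ on all of $N$. Along each component
 of $\partial N$, the line $\ker H$ is always $L$ or always $L^\perp$.

 Let $T$ be the positively oriented unit tangent field of $\partial N$,
 and let $\theta:\partial N\to\R/\pi\Z$ be the angle from $\ker H$ to
 $T$. It differs from the angle from $L$ to $T$ by a locally constant
 function. A positive orthonormal frame $(e_1,e_2)$ with $e_1\in L$ is
 unique up to sign, so $\omega:=\langle\nabla e_1,e_2\rangle$ is a
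 $1$-form on all of $N$. The Gaussian curvature $K$ of the induced metric
 and the geodesic curvature $\kappa_g$ of $\partial N$ satisfy
 $K\,dA=-d\omega$ and $\kappa_g\,d\sigma=d\theta+\omega$, where $\sigma$
 is the arclength. The theorems of Gauss--Bonnet and Stokes give
 \begin{equation}\label{eq:GB}
    2\pi\chi(N)=\int_NK\,dA+\int_{\partial N}\kappa_g\,d\sigma
               =\int_{\partial N}d\theta .
 \end{equation}

 The godrons are exactly the zeros of $\theta$. Near a godron $p$, take
 $\xi$ of unit length with $\xi_p=T_p$, and lift $\theta$ to a real
 function with $\theta(p)=0$. The gradient of $h$ is an outward normal of
 $N$, so $h'=|dh|\sin\theta$ along $\partial N$. Differentiating in the
 direction $\xi_p=T_p$, we get
 \[
      h''(p)=|dh(p)|\,\frac{d\theta}{d\sigma}(p).
 \]
 Thus $0$ is a regular value of $\theta$, and the local degree of
 $\theta$ at $p$ is the sign of the godron $p$. The last integral in
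 \eqref{eq:GB} is therefore $\pi\bigl(i_2^+(f)-i_2^-(f)\bigr)$.
\end{proof}

\begin{example}
 For the graph of $\phi=y^2/2-x^2y+\rho x^4/2$ we have
 $h=-2y+(6\rho-4)x^2$ and $\xi=\partial_x+2x\,\partial_y$, so
 $h''=12(\rho-1)$. The origin is a positive godron if $\rho>1$ and a
 negative one if $\rho<1$. This agrees with the description of the sign
 by Uribe-Vargas' invariant $\rho$ in \cite{U}.
\end{example}

\end{document}
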